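# A short proof of global regularity for the Vaigant–Kazhikhov model with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiu, Wang and Xin proved that the periodic two-dimensional compressible Navier–Stokes equations with bulk viscosity $\rho^\beta$, $\beta>3$, have global classical solutions for large data with vacuum. We give a short, complete proof. The density bound follows from three energy estimates and one integration along a particle path. It needs no preliminary $L^p$ estimate of the density, no momentum potential, no Riesz commutator and no Hardy–BMO duality.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ consider
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla P=L_\rho u, \tag{1}
$$
where $L_\rho v=\mu\Delta v+\nabla((\mu+\lambda)\operatorname{div}v)$, $\mu>0$ is constant, $\lambda=\rho^\beta$ and $P=\rho^\gamma$. We abbreviate $L^p(0,T;X)$ to $L^pX$.

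**Theorem.** *Let $\beta>3/2$, $\gamma>1$ and $2<q<\infty$. Suppose that*
$$
\rho_0\ge0,\qquad \int\rho_0>0,\qquad \rho_0,\ \rho_0^\beta,\ \rho_0^\gamma\in W^{2,q},\qquad u_0\in H^2,
$$
*and that $L_{\rho_0}u_0-\nabla\rho_0^\gamma=\sqrt{\rho_0}\,g$ for some $g\in L^2$. Then (1) has a unique global solution with these data such that, for every $T>0$, the density is nonnegative and bounded on $[0,T]\times\mathbb T^2$ and*
$$
\begin{gathered}
\rho,P\in C([0,T];W^{2,q}),\qquad u\in C([0,T];H^2)\cap L^2H^3,\\
\sqrt t\,u\in L^\infty H^3,\qquad tu\in L^\infty W^{3,q},\\
u_t\in L^2H^1,\qquad \sqrt t\,u_t\in L^2H^2\cap L^\infty H^1,\qquad tu_t\in L^\infty H^2,\\
\sqrt{t\rho}\,u_{tt}\in L^2L^2,\qquad t\sqrt\rho\,u_{tt}\in L^\infty L^2,\qquad t\nabla u_{tt}\in L^2L^2 .
\end{gathered}\tag{2}
$$
*The solution is classical for $t>0$.*

For $\beta\ge2$ the hypothesis on $\rho_0^\beta$ is automatic. Thus the case $\beta>3$ is exactly the main theorem of Jiu, Wang and Xin [JWX, Theorem 1.1].

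### Previous results

Vaigant and Kazhikhov [VK] treated $\beta>3$ without vacuum, and [JWX] allowed vacuum. Huang and Li [HL] obtained strong solutions for $\beta>4/3$. In 2026, Fan, Jiang, Li and Lü [FJLL] reached $\beta>1$, with bounds uniform in time. The case $\beta=1$ was then settled by Fan, Huang and Lei [FHL] on the torus and by Li, Liang and Ye [LLY] in the plane.

The central step is always an upper bound for $\rho$. All these proofs introduce the momentum potential $\Delta^{-1}\operatorname{div}(\rho u)$ and use it to prove density integrability beyond the energy bound. On the torus, their main further ingredients are as follows.

| Proof | Preliminary density estimate | Further tools |
|---|---|---|
| [VK], [JWX] | all $L^p$ norms, with growth $p^{2/(\beta-1)}$ | superlinear Gronwall argument with two coupled exponents |
| [HL] | the same | two commutator theorems, Hardy–BMO duality |
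| [FJLL] | fixed $L^p$ norms | commutator theorem, Trudinger's inequality, Hardy–BMO duality |
| [FHL] | $L^2$ norm | double commutator, Hardy–BMO duality |

### What is new

The contribution is the proof, not the range of $\beta$.

1. **The preliminary density estimate is removed**, and the potential and commutators go with it. Let $R$ be the maximal density. We add the constant $1+R^{\gamma-\beta}$ to the flux energy. By the basic energy bound alone, this constant dominates the pressure contribution. It costs a small multiple of $R^\gamma$ along a particle path, which the pressure on that path absorbs for every $\gamma>1$ (Lemma 1).
2. **All cubic terms are bounded at once** by a two-line interpolation, followed by a linear Gronwall inequality (Lemma 2). No cancellation in the Jacobian is used.
3. **One Gronwall inequality gives all the time weights in (2).** It is stated for material derivatives, so $\rho_t$, $\rho_{tt}$, $P_{tt}$ and $\lambda_{tt}$ never enter it (Section 4).

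Unlike [JWX], we do not invoke the global theorem of [VK]. We use only textbook linear analysis and local existence for regular data without vacuum.

Several ideas are borrowed. The flux energy and the function $\theta$ below come from [VK], and the logarithmic form of the flux estimate from [Pe, HL]. The acceleration estimate is Hoff's [Ho]. The plan of combining these to bound an integral like $J$ below is that of [FJLL]. The sign of the pressure at high density is also exploited in [FHL, LLY], and [LLY] shifts the flux energy by a small power of $R$ after proving density moments. The estimate of $\nabla\rho$ follows [BKM, HLX].

## 2. Notation and standard tools

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T^2)$ and a prime for the time derivative of a function of $t$. Also $\nabla^\perp=(-\partial_2,\partial_1)$, $\operatorname{curl}=\nabla^\perp\cdot$, $(\nabla v)_{ij}=\partial_jv_i$ and $(\operatorname{div}\Sigma)_i=\partial_j\Sigma_{ij}$.

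**Sobolev inequalities.** For $2\le r\le p<\infty$,
$$
\|f\|_p\le C\sqrt p\,\|f\|_{H^1},\qquad \|f\|_p\le C_{p,r}\|f\|_r^{r/p}\|f\|_{H^1}^{1-r/p}.
$$
Multiplication by a function in $W^{1,4}$, in particular by one in $H^2$, is bounded on $H^1$.

**Calderón–Zygmund inequalities.** For $2\le p<\infty$,
$$
\|\nabla v\|_p\le Cp\,(\|\operatorname{div}v\|_p+\|\operatorname{curl}v\|_p),\qquad
\|\nabla f\|_p+\|\nabla h\|_p\le Cp\,\|\nabla f+\nabla^\perp h\|_p .
$$

**Morrey's inequality.** Comparing $f(x)$ with its mean on a disc of radius $\ell\le1/2$ gives
$$
\|f\|_\infty\le C\big(\ell^{-2/p}\|f\|_p+\ell^{1-2/m}\|\nabla f\|_m\big),\qquad p\ge2,\quad 3\le m\le4, \tag{3}
$$
with an absolute constant. Taking $m=4$ and $\ell=e^{-2p}$, we get
$$
\|f\|_\infty\le C\big(\|f\|_p+e^{-p}\|\nabla f\|_4\big),\qquad p\ge2. \tag{4}
$$

**Poincaré's inequality with a weight.** If $w\ge0$, then
$$
\|f\|_{H^1}\le C\big(\|\nabla f\|_2+\|\sqrt w f\|_2\big), \tag{5}
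$$
where $C$ depends only on $\gamma$, a positive lower bound for $\int w$ and an upper bound for $\|w\|_\gamma$. Indeed, the mean $\bar f$ satisfies $|\bar f|\int w\le\int w|f|+\|w\|_\gamma\|f-\bar f\|_{\gamma/(\gamma-1)}$.

### The equations

In Sections 2–4, $(\rho,u)$ is a smooth solution on $[0,T]$ with $\rho>0$. Put $\dot f=D_tf=f_t+u\cdot\nabla f$ and
$$
\begin{gathered}
d=\operatorname{div}u,\qquad \omega=\operatorname{curl}u,\qquad \nu=2\mu+\lambda,\qquad F=\nu d-P,\\
G=(F,\omega),\qquad \Pi=(\rho,\lambda,P),\qquad a=\dot u,\qquad b=\dot a .
\end{gathered}
$$
Constants, including those implicit in $\lesssim$, depend only on $\mu$, the fixed exponents, a positive lower bound for the conserved mass $\int\rho$, and an upper bound for
$$
T+\|\Pi(0)\|_{W^{2,q}}+\|u(0)\|_{H^1}+\|(\sqrt\rho\,a)(0)\|_2 .
$$
They do not depend on $\min\rho$.

We use the identities
$$
\Big(\int f\Big)'=\int(\dot f+fd),\qquad D_t\nabla v=\nabla\dot v-\nabla v\,\nabla u,\qquad D_t\rho^k=-k\rho^kd. \tag{6}
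$$
For a matrix $Q$ let $\mathcal AQ=\mu Q+(\mu+\lambda)(\operatorname{tr}Q)I$, so that $\mathcal AQ:Q\ge\mu|Q|^2$. With $\Sigma_0=\mathcal A\nabla u-PI$, the momentum equation reads
$$
\rho a=\operatorname{div}\Sigma_0=\nabla F+\mu\nabla^\perp\omega. \tag{7}
$$
Equations of this form can be differentiated along the flow:
$$
\rho v=\operatorname{div}\Sigma\quad\Longrightarrow\quad
\rho\dot v=\operatorname{div}\big(\dot\Sigma+d\,\Sigma-\Sigma(\nabla u)^\top\big). \tag{8}
$$
To see this, apply $\partial_t+\partial_k(u_k\,\cdot)$ and use $u_k\partial_j\Sigma_{ij}=\partial_j(u_k\Sigma_{ij})-\Sigma_{ij}\partial_ju_k$. In particular,
$$
\rho b=\operatorname{div}(\mathcal A\nabla a+S_1), \tag{9}
$$
where
$$
S_1=-\mathcal A\big((\nabla u)^2\big)+(\gamma P-\beta\lambda d)\,d\,I+d\,\Sigma_0-\Sigma_0(\nabla u)^\top .
$$
We need only that $S_1$ is a polynomial, affine in $(\lambda,P)$ and of degree at most two in $\nabla u$.

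## 3. The density bound

Let $D^2=\int(\nu d^2+\mu\omega^2)\ge\mu\|\nabla u\|_2^2$. Testing the momentum equation with $u$ gives the energy bound
$$
\sup_t\int(\rho|u|^2+P)+\int_0^TD^2\,dt\lesssim1. \tag{10}
$$
Hence (5) holds uniformly for $w=\rho$. It also holds uniformly for $w=1/\nu$, because $1/\nu\le1/(2\mu)$ and $\rho\le2\int\rho$ on at least half of the torus.

Define the numbers
$$
R=\max\Big\{2,\ \max_{[0,T]\times\mathbb T^2}\rho\Big\},\qquad \kappa=1+R^{\gamma-\beta},
$$
and set
$$
Z(t)=\kappa+\int\Big(\frac{F^2}\nu+\mu\omega^2\Big),\qquad J=\int_0^T\frac{\|F\|_\infty^2}{Z}\,dt .
$$
Considering $\rho\le1$ and $\rho\ge1$ separately, we see that $P/\nu\lesssim\kappa$. So $\int P^2/\nu\lesssim\kappa$ by (10). Since $F=\nu d-P$, it follows that
$$
1+D^2\lesssim Z\le C_0\big(R^{\gamma-\beta}+1+D^2\big). \tag{11}
$$

We will show that $R^{2\beta}\lesssim1+J\lesssim R^{3+2\varepsilon}$ for any fixed $\varepsilon\in(0,1)$.

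**Lemma 1.** $R^{2\beta}\lesssim1+J$.

*Proof.* We may assume $R>2+2\max\rho(0)$. Follow backwards a particle path on which $\rho$ attains $R$. There is a time interval $[t_0,t_1]$ during which its density goes from $R/2$ to $R$ and stays at least $R/2$. The function $\theta=2\mu\log\rho+\rho^\beta/\beta$ satisfies $\dot\theta=-\nu d=-F-P$. Therefore
$$
\frac{R^\beta}{2\beta}\le\int_{t_0}^{t_1}\big(\|F\|_\infty-2^{-\gamma}R^\gamma\big)\,dt .
$$
For any $\eta>0$, Young's inequality and (11) give
$$
\|F\|_\infty\le\eta R^\beta Z+\frac{\|F\|_\infty^2}{\eta R^\beta Z}
\le\eta C_0R^\gamma+\eta C_0R^\beta(1+D^2)+\frac{\|F\|_\infty^2}{\eta R^\beta Z}.
$$
By (10) we can fix $\eta$, independently of $R$, so that $\eta C_0\le2^{-\gamma}$ and $\eta C_0\int_0^T(1+D^2)\,dt\le1/(4\beta)$. The pressure absorbs the first term, and we obtain $R^\beta/(4\beta)\le J/(\eta R^\beta)$. ∎

Put $B=\|\sqrt\rho\,a\|_2$, $W=(Z+RB^2)^{1/2}$ and $M=\beta+2\gamma$. By (7) we have $\|\nabla G\|_2\lesssim\sqrt R\,B$, so (5) with $w=1/\nu$ gives
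$$
\|G\|_{H^1}\lesssim W. \tag{12}
$$
Let $V=|\nabla u|+|F|/\nu$. Then
$$
\|V\|_2\lesssim\sqrt Z,\qquad \|G\|_4^2+\|V\|_4^2\lesssim R^M\sqrt Z\,W. \tag{13}
$$
The first bound follows from (11). For the second, use $\|G\|_4^2\lesssim\|G\|_2\|G\|_{H^1}\lesssim R^{\beta/2}\sqrt Z\,W$ and the Calderón–Zygmund bound $\|V\|_4\lesssim\|G\|_4+R^\gamma$, and note that $Z,W\ge1$.

**Lemma 2.** $\displaystyle\sup_t\log Z\lesssim R^{1+\varepsilon}$ *and* $\displaystyle\int_0^T\frac{W^2}Z\,dt\lesssim R^{2+\varepsilon}$.

*Proof.* By (6) and $P=\nu d-F$,
$$
\dot F=\nu\dot d-\beta\lambda d^2+\gamma(\nu d-F)d .
$$
Using (6) again to commute derivatives, we get
$$
\dot F/\nu=\operatorname{div}a+O(|\nabla u|V),\qquad \dot\omega=\operatorname{curl}a+O(|\nabla u|^2).
$$
Testing (7) with $a$ gives $B^2=-\int(F\operatorname{div}a+\mu\omega\operatorname{curl}a)$, while
$$
Z'=\int\Big(\frac{2F\dot F}\nu+2\mu\omega\dot\omega+\Big(1+\frac{\beta\lambda}\nu\Big)\frac{F^2d}\nu+\mu\omega^2d\Big).
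$$
Consequently
$$
Z'+2B^2\lesssim\int|\nabla u|\,|G|\,V\lesssim D\,\|GV\|_2 .
$$
Take $\delta=\varepsilon/(2M)$. By Hölder's inequality, interpolation, (12) and (13),
$$
\begin{aligned}
\|GV\|_2&\le\|G\|_{4/\delta}\|V\|_2^{1-\delta}\|V\|_4^\delta\\
&\lesssim\big(\|G\|_{H^1}\|V\|_2\big)^{1-\delta}\big(\|G\|_4\|V\|_4\big)^\delta\lesssim R^{\varepsilon/2}\sqrt Z\,W .
\end{aligned}
$$
Thus $Z'+2B^2\le W^2/R+CR^{1+\varepsilon}D^2Z$. Since $B^2=(W^2-Z)/R$, this gives
$$
Z'+W^2/R\lesssim R^{1+\varepsilon}(1+D^2)Z. \tag{14}
$$
Divide by $Z$ and integrate, using (10) and $\log Z(0)\lesssim\log R$. ∎

**Lemma 3.** *We have $J\lesssim R^{3+2\varepsilon}$ and*
$$
\sup_tB^2+\int_0^T\|a\|_{H^1}^2\,dt\le\exp(CR^{1+\varepsilon}). \tag{15}
$$

*Proof.* Test (9) with $a$. Since $|S_1|\lesssim R^M(1+|\nabla u|^2)$, (13) gives
$$
(B^2)'+\mu\|\nabla a\|_2^2\lesssim\|S_1\|_2^2\lesssim R^{4M}ZW^2. \tag{16}
$$
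By Lemma 2,
$$
\int_0^TZW^2\,dt\le\sup_tZ^2\int_0^T\frac{W^2}Z\,dt\le\exp(CR^{1+\varepsilon}).
$$
Integrating (16) and using (5) with $w=\rho$ proves (15).

By (7), $\|\nabla F\|_4\lesssim R\|a\|_{H^1}$. So $\int_0^T\|\nabla F\|_4^2\,dt\le e^{2p}$ for $p=C_1R^{1+\varepsilon}$ with $C_1\ge1$ large enough. For this $p$, (4), Sobolev's inequality and (12) give
$$
\|F\|_\infty^2\lesssim p\,W^2+e^{-2p}\|\nabla F\|_4^2,
$$
with a constant independent of $p$. Divide by $Z\ge1$, integrate, and apply Lemma 2. ∎

Choose $\varepsilon<\beta-3/2$. Lemmas 1 and 3 give $R\lesssim1$. Then Lemma 2 and (15) yield
$$
R+\sup_t(Z+B^2)+\int_0^T\|a\|_{H^1}^2\,dt\lesssim1. \tag{17}
$$

## 4. Higher derivatives

Put $\alpha(t)=1+\|a\|_{H^1}$, which is bounded in $L^2(0,T)$. From (17), (12), (7) and (5) we obtain, for each fixed $p<\infty$,
$$
\|G\|_{H^1}+\|u\|_{W^{1,p}}\lesssim1,\qquad \|\nabla G\|_p+\|G\|_\infty+\|d\|_\infty\lesssim\alpha. \tag{18}
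$$

**Step 1: one derivative of the density.** Let $y=e^2+\|\nabla\Pi\|_{2q}$. The identity
$$
\nu\nabla d=\nabla F+\nabla P-d\,\nabla\lambda \tag{19}
$$
and (18) give $\|\nabla^2u\|_{2q}\lesssim\alpha y$. Apply (4) to $\nabla u$ with $p=\log y$. Since $\|\nabla u\|_p\le Cp(\|d\|_\infty+\|\omega\|_\infty)$, we get $\|\nabla u\|_\infty\lesssim\alpha\log y$.

Each component $f=\rho^k$ of $\Pi$ solves $\dot f=-kfd$. Differentiating once in space gives
$$
y'\lesssim\|\nabla u\|_\infty\,y+\|\nabla d\|_{2q}\lesssim\alpha\,y\log y .
$$
Hence $y\lesssim1$. In particular, multiplication by $1/\nu$ is bounded on $H^1$, so $d=(F+P)/\nu$ is bounded in $H^1$. Altogether,
$$
\|\nabla\Pi\|_{2q}+\|u\|_{H^2}\lesssim1,\qquad \|\nabla u\|_\infty+\|\nabla^2u\|_{2q}\lesssim\alpha. \tag{20}
$$

**Step 2: the time weights.** Applying (8) to (9), and using (6), gives
$$
\rho\dot b=\operatorname{div}(\mathcal A\nabla b+S_2),\qquad
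|S_2|\lesssim(1+|\nabla u|)|\nabla a|+(1+|\nabla u|)^3. \tag{21}
$$
Also $|\nabla S_1|\lesssim(1+|\nabla u|)|\nabla^2u|+(1+|\nabla u|)^2|\nabla\Pi|$. By (18) and (20),
$$
\|S_1\|_{H^1}\lesssim\alpha,\qquad \|S_2\|_2\lesssim1+\alpha\|\nabla a\|_2 .
$$
Test (21) and (9) with $b$, and apply (6) to $|\nabla a|^2$. This gives, in that order,
$$
\begin{aligned}
(\|\sqrt\rho\,b\|_2^2)'+\mu\|\nabla b\|_2^2&\lesssim1+\alpha^2\|\nabla a\|_2^2,\\
\|\sqrt\rho\,b\|_2^2&\lesssim\alpha\|\nabla b\|_2,\\
(\|\nabla a\|_2^2)'&\lesssim\alpha\|\nabla b\|_2+\alpha\|\nabla a\|_2^2 .
\end{aligned}\tag{22}
$$
So $E=t\|\nabla a\|_2^2+t^2\|\sqrt\rho\,b\|_2^2$ satisfies $E(0)=0$ and
$$
E'+\mu t^2\|\nabla b\|_2^2\lesssim\alpha^2(1+E)+\alpha\,t\|\nabla b\|_2 .
$$
Absorb the last term by Young's inequality and apply Gronwall's lemma. Set $\sigma=\alpha+\|\sqrt\rho\,b\|_2$. Using the middle line of (22) once more, we conclude that
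$$
\sup_t\,(t\alpha^2+t^2\sigma^2)+\int_0^T\big(\alpha^2+t\sigma^2+t^2\|\nabla b\|_2^2\big)\,dt\lesssim1. \tag{23}
$$

Equation (9) can be written as
$$
\nabla(\nu\operatorname{div}a)+\mu\nabla^\perp\operatorname{curl}a=\rho b-\operatorname{div}S_1 .
$$
It bounds $\nu\operatorname{div}a$ and $\operatorname{curl}a$ in $H^1$ by $C\sigma$. Multiplying the former by $1/\nu$, and then interpolating, we get
$$
\|a\|_{H^2}\lesssim\sigma,\qquad
\|a\|_{W^{1,q}}\lesssim\alpha^{2/q}\sigma^{1-2/q}\le t^{1/q-1/2}\big(\alpha+\sqrt t\,\sigma\big). \tag{24}
$$
By (23) and the Cauchy–Schwarz inequality, $\int_0^T\|a\|_{W^{1,q}}\,dt\lesssim1$.

**Step 3: two derivatives of the density.** Let $z=1+\|\nabla^2\Pi\|_q$ and $s\in\{2,q\}$. By (7) and (20),
$$
\|\nabla^2G\|_s\lesssim\|\nabla(\rho a)\|_s\lesssim\|a\|_{W^{1,s}} .
$$
Differentiating (19) gives $|\nabla^2d|\lesssim|\nabla^2F|+\alpha|\nabla^2\Pi|+|\nabla d||\nabla\Pi|$. Hence
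$$
\|u\|_{W^{3,s}}\lesssim\alpha z+\|a\|_{W^{1,s}}. \tag{25}
$$
Differentiating $\dot f=-kfd$ twice now gives
$$
z'\lesssim\|\nabla u\|_\infty z+\|\nabla\Pi\|_{2q}\|\nabla^2u\|_{2q}+\|\nabla^2d\|_q\lesssim\alpha z+\|a\|_{W^{1,q}} .
$$
By Gronwall's lemma and (25),
$$
\sup_t\|\Pi\|_{W^{2,q}}+\int_0^T\|u\|_{W^{3,q}}\,dt\lesssim1. \tag{26}
$$

**Step 4: ordinary time derivatives.** We have
$$
u_t=a-u\cdot\nabla u,\qquad u_{tt}-b=-u\cdot\nabla a-u_t\cdot\nabla u-u\cdot\nabla u_t .
$$
Recall that $\|u\|_{H^2}\lesssim1$, and that $H^2$ is an algebra acting boundedly on $H^1$. Thus (24)–(26) give
$$
\|u\|_{H^3}+\|u_t\|_{H^1}\lesssim\alpha,\qquad
\|u\|_{W^{3,q}}+\|u_t\|_{H^2}+\|u_{tt}-b\|_{H^1}\lesssim\sigma .
$$
In particular $\|\sqrt\rho\,u_{tt}\|_2\lesssim\sigma$, and $\|u_{tt}\|_{H^1}\lesssim\sigma+\|\nabla b\|_2$ by (5). Combining these bounds with (20), (23) and (26) proves the following.

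**Proposition.** *For a smooth solution with positive density, every norm in (2) is $\lesssim1$. So are the norms of $\Pi$ in $L^\infty W^{2,q}$, of $u$ in $L^1W^{3,q}$, and of $tu_{tt}$ in $L^2H^1$.*

## 5. Proof of the Theorem

### Smooth positive data

We use the classical local theorem for symmetric hyperbolic–parabolic systems [VH, Ka], whose proof is the same on $\mathbb T^2$ as on $\mathbb R^2$:

> Let $s\ge4$ be an integer, $(\rho_0,u_0)\in H^s$ and $\min\rho_0>0$. Then (1) has a unique solution with $\rho>0$, $(\rho,u)\in C([0,\tau];H^s)$ and $u\in L^2(0,\tau;H^{s+1})$. The time $\tau>0$ depends on the data only through upper bounds for their $H^s$ norm and for $1/\min\rho_0$.

We recall why the $H^s$ norm stays bounded as long as
$$
\|1/\rho\|_\infty+\|\rho\|_{W^{1,\infty}}+\|u\|_{W^{2,\infty}} \tag{27}
$$
does. In this paragraph constants may depend on a bound for (27). The acceleration $a=\rho^{-1}(L_\rho u-\nabla P)$ is then bounded, and $\|a\|_{H^{s-1}}\lesssim1+\|\rho\|_{H^s}+\|u\|_{H^{s+1}}$. For a multi-index $j$ with $|j|\le s$,
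$$
\rho D_t\partial^ju-L_\rho\partial^ju=-[\partial^j,\rho]a-\rho[\partial^j,u]\cdot\nabla u+\nabla\big([\partial^j,\lambda]d-\partial^jP\big).
$$
Test with $\partial^ju$, add the $H^s$ estimate for the continuity equation, and use Moser's product inequality
$$
\|[\partial^j,f]h\|_2\lesssim\|\nabla f\|_\infty\|h\|_{H^{s-1}}+\|f\|_{H^s}\|h\|_\infty .
$$
For $X=1+\|\rho\|_{H^s}^2+\sum_{|j|\le s}\|\sqrt\rho\,\partial^ju\|_2^2$ this gives
$$
X'+\mu\|\nabla u\|_{H^s}^2\lesssim X+\sqrt X\,\|\nabla u\|_{H^s},
$$
and so $X'\lesssim X$.

It follows that smooth positive data have a smooth solution on a maximal interval $[0,T^*)$ independent of $s$, and that (27) is unbounded if $T^*<\infty$. But the Proposition, together with
$$
\rho\ge\min\rho_0\,\exp\Big(-\int_0^t\|d\|_\infty\,dt'\Big),
$$
bounds (27) on $[T^*/2,T^*)$. Hence $T^*=\infty$.

### Approximation of the data

For $k\in\{\beta,\gamma\}$ and $0<\delta\le1$,
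$$
\nabla^2(\rho_0+\delta)^k=k(\rho_0+\delta)^{k-1}\nabla^2\rho_0+k(k-1)(\rho_0+\delta)^{k-2}\nabla\rho_0\otimes\nabla\rho_0 .
$$
This is bounded in $L^q$ uniformly in $\delta$. For $k\ge2$ that is clear. For $k<2$, the last term vanishes where $\rho_0=0$. Elsewhere it is dominated by its value at $\delta=0$, which lies in $L^q$ because $\rho_0,\rho_0^k\in W^{2,q}$. Mollifying $\rho_0+1/n$ at a small enough scale therefore gives smooth positive $\rho_0^n\to\rho_0$ in $W^{2,q}$, with $(\rho_0^n)^\beta$ and $(\rho_0^n)^\gamma$ bounded in $W^{2,q}$.

Choose smooth $g^n\to g$ in $L^2$. The compatibility condition gives $\int\sqrt{\rho_0}\,g=0$. After subtracting $c_n\sqrt{\rho_0^n}$ from $g^n$, with constant vectors $c_n\to0$, we may assume $\int\sqrt{\rho_0^n}\,g^n=0$. As in [JWX], define $u_0^n$ by an elliptic problem:
$$
L_{\rho_0^n}u_0^n=\nabla(\rho_0^n)^\gamma+\sqrt{\rho_0^n}\,g^n,\qquad \int u_0^n=\int u_0 .
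$$
It has a smooth solution by the Lax–Milgram lemma and elliptic regularity. Since $L_{\rho_0^n}(u_0^n-u_0)\to0$ in $H^{-1}$, coercivity gives $u_0^n\to u_0$ in $H^1$.

Let $(\rho^n,u^n)$ be the global smooth solution with these data. At time zero, $\sqrt{\rho^n}\,a^n=g^n$. Hence the Proposition holds uniformly in $n$.

### Passage to the limit

The sequence $(\rho^n,u^n)$ is bounded in $L^\infty H^2$, and its time derivative is bounded in $L^2H^1$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly and in $C([0,T];H^1)$. The limit solves (1), takes the initial data, and inherits the bounds of the Proposition by lower semicontinuity. To identify the limit of $t\sqrt{\rho^n}\,u^n_{tt}$, note that $tu^n_{tt}$ converges weakly in $L^2H^1$ and $\sqrt{\rho^n}$ converges uniformly.

From $u\in L^2H^3$ and $u_t\in L^2H^1$ we get $u\in C([0,T];H^2)$. The function $h=\nabla^2\Pi\in L^\infty L^q$ satisfies $h_t+u\cdot\nabla h\in L^1L^q$, as in Step 3, and $u\in L^1W^{1,\infty}$. For such linear transport equations $h\in C([0,T];L^q)$; see [DL]. This proves (2).

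On each $[\tau,T]$ with $\tau>0$, the function $u$ is bounded in $W^{3,q}$, and $u_t$ is bounded in $H^2$ and continuous in $H^1$. By compact embedding, $\nabla u$, $\nabla^2u$ and $u_t$ are continuous in $(t,x)$. So is $\nabla\Pi$, and hence so is $\rho_t$. The solution is therefore classical for $t>0$.

### Uniqueness

Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ satisfy (1) and (2) with the same data. The differences $\varrho=\rho-\tilde\rho$ and $v=u-\tilde u$ solve
$$
\begin{aligned}
\varrho_t+\operatorname{div}(\varrho u)&=-\operatorname{div}(\tilde\rho v),\\
\rho(v_t+u\cdot\nabla v)-L_\rho v&=-\varrho\tilde a-\rho v\cdot\nabla\tilde u+\nabla\big((\lambda-\tilde\lambda)\tilde d-(P-\tilde P)\big).
\end{aligned}
$$
Test these with $\varrho$ and $v$. Use $|\lambda-\tilde\lambda|+|P-\tilde P|\lesssim|\varrho|$, the bound $\int|\varrho||\tilde a||v|\le\|\varrho\|_2\|\tilde a\|_4\|v\|_4$, and (5) with $w=\rho$. For $Y=\|\varrho\|_2^2+\|\sqrt\rho\,v\|_2^2$ we get
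$$
Y'+\mu\|\nabla v\|_2^2\lesssim\big(1+\|u\|_{H^3}^2+\|\tilde u\|_{H^3}^2+\|\tilde a\|_{H^1}^2\big)Y .
$$
The coefficient is integrable by (2). Thus $Y=0$ and $\nabla v=0$, and then $v=0$ by (5). Since $T$ is arbitrary, the solutions on finite intervals fit together into a global one. The Theorem is proved. ∎

## 6. Complement: the range $\beta>1$

This section is not needed for the Theorem. It shows that the simplification does not depend on $\beta$ being large. We replace (4) in Lemma 3 by a scale-invariant interpolation, adapted from [FJLL].

**Lemma 4.** $J\lesssim R^{2+2\varepsilon}$. *Consequently the Theorem holds for every $\beta>1$.*

*Proof.* Put $N=B^2+Z^2$ and $\Lambda=N/Z+\|a\|_{H^1}^2/N$. By (11), (14), (16) and (5),
$$
N'+c\|a\|_{H^1}^2\lesssim R^{4M+1}ZN
$$
for some $c>0$. Divide by $N$ and use $\int_0^TZ\,dt\lesssim R^M$. Together with Lemma 2, this gives
$$
\sup_t\log N+\int_0^T\Lambda\,dt\lesssim R^K,\qquad K=5M+1 .
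$$
Apply (3) to $F$ with a fixed $p$ and with
$$
\ell=R^{-2K-2}\sqrt{Z/N},\qquad r=6+\log\frac1\ell\lesssim R^K,\qquad \frac1m=\frac14+\frac1{2r}.
$$
Then $3\le m\le4$ and $\ell^{2-4/m}=\ell^{1-2/r}\le e^2\ell$. Moreover,
$$
\|F\|_p^2\lesssim(R^\beta Z)^{2/p}W^{2-4/p},\qquad
\|\nabla F\|_m^2\lesssim\|\rho a\|_2\|\rho a\|_r\lesssim R^{K+2}\sqrt N\,\|a\|_{H^1}.
$$
Since $\|a\|_{H^1}/\sqrt Z\le\Lambda$, we obtain
$$
\frac{\|F\|_\infty^2}Z\lesssim\big(R^{4K+4+\beta}\Lambda\big)^{2/p}\Big(\frac{W^2}Z\Big)^{1-2/p}+R^{-K}\Lambda .
$$
Hölder's inequality in time and Lemma 2 give $J\lesssim R^{2(5K+4+\beta)/p}R^{2+\varepsilon}$. Taking $p$ large proves the bound.

With $\varepsilon<\beta-1$, Lemma 1 now gives $R\lesssim1$, and hence (17). The assumption $\beta>3/2$ was used nowhere else. ∎

## References

- **[BKM]** J. T. Beale, T. Kato, A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984), 61–66.
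- **[DL]** R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
- **[FHL]** J. Fan, X. Huang, M. Lei, *Global strong solvability of the two-dimensional compressible Navier–Stokes equations for large initial data*, arXiv:2611.29893.
- **[FJLL]** X. Fan, S. Jiang, J. Li, B. Lü, *Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity*, arXiv:2611.20577.
- **[HL]** X. Huang, J. Li, *Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier–Stokes system with vacuum and large initial data*, J. Math. Pures Appl. 106 (2016), 123–154; arXiv:1205.5342.
- **[HLX]** X. Huang, J. Li, Z. Xin, *Serrin-type criterion for the three-dimensional viscous compressible flows*, SIAM J. Math. Anal. 43 (2011), 1872–1886.
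- **[Ho]** D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995), 215–254.
- **[JWX]** Q. Jiu, Y. Wang, Z. Xin, *Global well-posedness of 2D compressible Navier–Stokes equations with large data and vacuum*, J. Math. Fluid Mech. 16 (2014), 483–521; arXiv:1202.1382.
- **[Ka]** S. Kawashima, *Systems of a hyperbolic–parabolic composite type, with applications to the equations of magnetohydrodynamics*, doctoral thesis, Kyoto University, 1983.
- **[LLY]** Q. Li, Z. Liang, Z. Ye, *Global large-data strong solutions to the 2D barotropic compressible Navier–Stokes equations with linear bulk viscosity*, arXiv:2611.29247.
- **[Pe]** M. Perepelitsa, *On the global existence of weak solutions for the Navier–Stokes equations of compressible fluid flows*, SIAM J. Math. Anal. 38 (2006), 1126–1153.
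- **[VH]** A. I. Vol'pert, S. I. Hudjaev, *On the Cauchy problem for composite systems of nonlinear differential equations*, Math. USSR-Sb. 16 (1972), 517–544.
- **[VK]** V. A. Vaigant, A. V. Kazhikhov, *On existence of global solutions to the two-dimensional Navier–Stokes equations for a compressible viscous fluid*, Siberian Math. J. 36 (1995), 1108–1141.
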